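\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Tilings of symmetric and alternating groups by conjugacy classes:\\ a short proof without characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Somlai, Xia and Zhou recently proved that a nonidentity conjugacy class of $S_n$ can tile $S_n$ only if it consists of transpositions. We give a short, self-contained proof that uses no representation theory. The classes for which they needed characters are excluded by the fact that $\binom n2$ is odd when $n\equiv2,3\pmod4$. Apart from five small identities, their case analysis is replaced by a single factorization of even permutations. The proof applies unchanged to every normal set of odd permutations that contains no transposition. We also give an elementary proof of their theorem on alternating groups.
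\end{abstract}

\section{Introduction}

A subset $S$ of a group $G$ is \emph{normal} if it is closed under conjugation. Such a subset \emph{tiles} $G$ if there is a set $T\subseteq G$ for which the translates $St$, $t\in T$, form a partition of $G$, and we then call $(S,T)$ a \emph{tiling}. Since $St=tS$, there is no difference between left and right tilings.

The question whether the transpositions tile $S_n$ goes back to Rothaus and Thompson \cite{RT}. It is still open, and Fang and Xia \cite{FX} conjecture a negative answer for $n\geq4$. Somlai, Xia and Zhou settled the question for all other conjugacy classes, and also treated alternating groups.

\begin{theorem}[{\cite[Theorem~1.2]{SXZ}}]\label{thm:symmetric}
No conjugacy class of $S_n$ tiles $S_n$, except for $\{1\}$ and possibly the class of transpositions.
\end{theorem}

\begin{theorem}[{\cite[Theorem~1.3]{SXZ}}]\label{thm:alternating}
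For $n\geq5$, every normal subset of $A_n$ that tiles $A_n$ contains the identity.
\end{theorem}

The purpose of this note is to prove both theorems using only multiplication of permutations and a parity count. For odd permutations, the argument gives the following stronger statement at no extra cost.

\begin{theorem}\label{thm:odd}
Let $S$ be a normal subset of $S_n$ consisting of odd permutations. If $S$ tiles $S_n$, then $S$ contains the transpositions.
\end{theorem}

To our knowledge, the only earlier proof of Theorem~\ref{thm:symmetric} is the one in \cite{SXZ}. We keep its starting point: if $C$ is a class of odd permutations, one tries to show that $s\tau\in C^2$ for every $s\in C$ and every transposition $\tau$. Our proof differs in three places.

First, this inclusion fails for involutions with at most one fixed point. In \cite{SXZ} these classes are excluded by two separate arguments, which use the Murnaghan--Nakayama rule, $2$-cores, Young's rule and Bertrand's postulate. We exclude them together by noting that a tiling would split the $\binom n2$ transpositions into pairs, while $\binom n2$ is odd.

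Second, for the other classes the inclusion is proved in \cite{SXZ} by means of Gleason's theorem on products of two $n$-cycles and a long series of identities, most of them with parameters. We take one factorization $s\tau=ab$ and rewrite it as $(a\sigma)(\sigma b)$ for a suitable transposition $\sigma$. This works except when $\tau$ joins two fixed points or two $2$-cycles of $s$, and then five identities on at most nine points suffice.

Third, the proof of Theorem~\ref{thm:alternating} in \cite{SXZ}, on which the proof of Theorem~\ref{thm:symmetric} there depends, invokes a theorem of Larsen and Tiep \cite{LT} that rests on character estimates and a computer calculation. We use a one-line identity instead. Small values of $n$ also need no separate treatment in Theorem~\ref{thm:symmetric}.

Several ingredients come from earlier work. Lemma~\ref{lem:tiling} is the standard packing condition, used in the same way in \cite{SXZ}. The device of placing $\sigma\sigma$ between two factors is applied to one case in \cite[Subsection~4.4]{SXZ}, and the five identities in Table~\ref{table} are, up to relabelling, the smallest instances of identities in \cite[Subsections~4.3 and~4.5]{SXZ}. Lemma~\ref{lem:insertion} explains a pattern that is visible in many formulas of that paper. Related ways of lengthening cycles in a product appear in \cite[Section~3]{LT} and, as moves on dessins d'enfant, in the literature on the Hurwitz existence problem; see \cite{BP}. Everything we use is proved below, apart from textbook facts about cycle types.

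Section~\ref{sec:preliminaries} contains notation and two lemmas. In Section~\ref{sec:alternating} we factorize even permutations and deduce Theorem~\ref{thm:alternating}. Theorems~\ref{thm:symmetric} and~\ref{thm:odd} are proved in Section~\ref{sec:symmetric}, and Section~\ref{sec:remarks} comments on the scope of the method.

\section{Preliminaries}\label{sec:preliminaries}

We multiply permutations from left to right, write $i^g$ for the image of the point $i$ under $g$, and put $a^g=g^{-1}ag$. Fixed points count as cycles of length $1$, although we omit them from formulas. The \emph{type} of a permutation is the multiset of its cycle lengths, written in square brackets. A \emph{run} of a cycle is a sequence of distinct points of the cycle, each of which, except the last, is mapped to the next.

Recall the effect of multiplying $g$, on either side, by a transposition $\tau=(i,j)$. If $i$ and $j$ lie in different cycles of $g$, of lengths $p$ and $q$, then $\tau$ \emph{joins} them into one cycle of length $p+q$. If $i$ and $j$ are the ends of a run of $p+1$ points in a cycle of length $p+q$, then $\tau$ \emph{cuts} that cycle into two, of lengths $p$ and $q$. All other cycles are unchanged.

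\begin{lemma}\label{lem:tiling}
If a normal subset $S$ tiles a group $G$, then there is a tiling $(S,T)$ with $1\in T$. In such a tiling, no nonidentity element of $T$ lies in $S^{-1}S$.
\end{lemma}

\begin{proof}
To arrange $1\in T$, replace $T$ by $Tt^{-1}$ for some $t\in T$. If $y\in T$ equals $a^{-1}b$ with $a,b\in S$, then $b=ay$ lies in both $S$ and $Sy$, so $y=1$.
\end{proof}

The next lemma allows us to verify an identity on a few points and then lengthen its cycles.

\begin{lemma}\label{lem:insertion}
Let $a$ and $b$ be permutations of a finite set, and let $i$ and $j$ be points, possibly equal, in the same cycle of $ab$. Let $X=x_1,\ldots,x_{2k}$ be a list of an even number of new points. Form $a'$ from $a$ by inserting $X$ just after $i$, and form $b'$ from $b$ by inserting $X$ just before $j$. Then the cycles of $a'b'$, regarded as sets, are those of $ab$, with $X$ added to the cycle that contains $i$ and $j$.
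\end{lemma}

\begin{proof}
Let $a$ and $b$ fix the new points, and put $\alpha=(i,X)$ and $\beta=(j,X)$. Then $a'=\alpha a$ and $b'=b\beta$, so $a'b'=(\beta\alpha\,ab)^\beta$. Whether or not $i=j$, we have
\[
\beta\alpha=(j,x_2,x_4,\ldots,x_{2k})(i,x_1,x_3,\ldots,x_{2k-1}).
\]
Hence $\beta\alpha\,ab$ arises from $ab$ by inserting half of the new points after $i$ and then the other half after $j$. Conjugation by $\beta$ only rearranges the points of the enlarged cycle.
\end{proof}

\section{Proof of Theorem~\ref{thm:alternating}}\label{sec:alternating}

The following factorization is the basis of all three theorems. Its first assertion also follows from \cite[Lemma~3.1]{SXZ}. The additional information on the cycles is what shortens Section~\ref{sec:symmetric}.

\begin{lemma}\label{lem:even}
Every even permutation $y$ of a finite set is a product $ab$ of two permutations of the same type as $y$. Moreover, the cycles of $a$ can be matched bijectively with the cycles of $b$ so that two matched cycles have the same length $m$, have a point in common, and
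\begin{itemize}
\item are equal, if $m$ is odd;
\item have a common run of $m-2$ points, if $m$ is even.
\end{itemize}
\end{lemma}

\begin{proof}
The cycles of even length in $y$ can be grouped into pairs. Working separately on disjoint sets, we may therefore assume that $y$ is one cycle of odd length $m$, or consists of two cycles of even length. In the first case take $a=b=y^{(m+1)/2}$.

In the second case, start from $(1,2)(3,4)\cdot(3,1)(4,2)=(2,3)(1,4)$. Let $X$ and $Y$ be disjoint, possibly empty, lists of new points, each of even length, and put
\[
a=(1,2,X)(3,4,Y),\qquad b=(3,1,X)(4,2,Y).
\]
By Lemma~\ref{lem:insertion}, applied with $i=2$, $j=3$ and then with $i=j=4$, the product $ab$ has type $[\,|X|+2,|Y|+2\,]$, as do $a$ and $b$. So $ab=y$ after choosing $|X|$ and $|Y|$ suitably and renaming the points. Match the two cycles containing the point $1$ and the run $X$, and match the two cycles containing the point $4$ and the run $Y$.
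\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:alternating}]
We claim that every conjugacy class $K$ of $A_n$ contains elements $a$ and $b$ with $ab\in K$. If $K$ is a conjugacy class of $S_n$, this follows from Lemma~\ref{lem:even}.

Otherwise, the permutations of the same type as $a\in K$ form two $A_n$-classes, which are interchanged by every odd permutation, and the cycle lengths of $a$ are odd and distinct. As $n\geq5$, one of these lengths is at least $5$, so we may assume that $1,2,3,4$ is a run of $a$. Put $h=(1,3)$ and $g=h^ah=(2,4)(1,3)$. Then $g$ is an even involution and $ag=hah=a^h$, whence
\[
a\cdot a^g=(ag)^2=(a^2)^h.
\]
Since $a$ has odd order, $a^2$ has the same type as $a$. Thus one of $a^2$ and $(a^2)^h$ lies in $K$, and the claim holds with $b=a$ or $b=a^g$.

Now let $S$ be normal in $A_n$, and let $(S,T)$ be a tiling of $A_n$ with $1\in T$. The identity lies in some translate of $S$, so $s^{-1}\in T$ for some $s\in S$. Apply the claim to the class of $s$ and conjugate so that $b=s$. This gives $a\in S$ with $as\in S$, so $s^{-1}=(as)^{-1}a\in S^{-1}S$. By Lemma~\ref{lem:tiling}, $s=1$.
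\end{proof}

\section{Proof of Theorem~\ref{thm:symmetric}}\label{sec:symmetric}

Every normal subset $S$ of $S_n$ is closed under inversion, so $S^{-1}S=S^2$. We first dispose of a class $C\neq\{1\}$ of even permutations. If $(C,T)$ is a tiling of $S_n$ with $1\in T$, then $1\in Cy$ for some $y\in T$. Hence $y\in C$, so $y\ne1$, and $y\in C^2$ by Lemma~\ref{lem:even}. This contradicts Lemma~\ref{lem:tiling}.

It remains to prove Theorem~\ref{thm:odd}, which covers the classes of odd permutations. In Subsections~\ref{sub:general} and~\ref{sub:short}, $s\in S_n$ is an odd permutation, $C$ is its conjugacy class, $\tau$ is a transposition, and $y=s\tau$. We show there that $y\in C^2$ in all but one situation, which Subsection~\ref{sub:count} then rules out by counting.

\subsection{The general case}\label{sub:general}

\begin{lemma}\label{lem:general}
If $\tau$ joins neither two fixed points nor two $2$-cycles of $s$, then $y\in C^2$.
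\end{lemma}

\begin{proof}
Write the even permutation $y$ as $ab$ according to Lemma~\ref{lem:even}. Since $y=(a\sigma)(\sigma b)$ for every transposition $\sigma$, it suffices to choose $\sigma$ so that $a\sigma$ and $\sigma b$ have the type of $s$.

Suppose that $\tau$ cuts a cycle of $s$ into cycles of lengths $p$ and $q$. Take a matched pair of $p$-cycles of $a$ and $b$, with a common point $i$, and a different matched pair of $q$-cycles, with a common point $j$. Then $\sigma=(i,j)$ joins a $p$-cycle to a $q$-cycle in both $a$ and $b$, as required.

Suppose that $\tau$ joins cycles of $s$ of lengths $p\leq q$. By hypothesis, $p+q$ is odd or $q\geq3$. In either case, a matched pair of $(p+q)$-cycles of $a$ and $b$ has a common run of $p+1$ points. The transposition $\sigma$ of the two ends of this run cuts both cycles into cycles of lengths $p$ and $q$, as required.
\end{proof}

\subsection{Joining two fixed points or two $2$-cycles}\label{sub:short}

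\begin{lemma}\label{lem:short}
Suppose that $\tau$ joins two $p$-cycles of $s$, where $p\in\{1,2\}$. If $y\notin C^2$, then $p=2$ and $s$ is an involution with at most one fixed point.
\end{lemma}

\begin{table}[ht]
\centering
\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{c|l|l|l|l}
 & type of $a$, $b$ & type of $ab$ & factors & $ab$ when $X$ is empty\\ \hline
1 & $[1,1,2]$ & $[2,2]$ & $a=(1,2)$ & $(1,2)(3,4)$\\
  & & & $b=(3,4)$ & \\ \hline
2 & $[1,1,r]$ & $[2,r]$ & $a=(2,4,5,6,X)$ & $(1,2)(3,4,5,6)$\\
  & $r\geq4$ even & & $b=(3,4,1,2,X)$ & \\ \hline
3 & $[2,2,r]$ & $[4,r]$ & $a=(1,5)(2,8)(3,6,4,7,X)$ & $(1,2,3,4)(5,6,7,8)$\\
  & $r\geq4$ even & & $b=(2,5)(3,8)(6,4,7,1,X)$ & \\ \hline
4 & $[2,2,2,r]$ & $[4,2,r]$ & $a=(1,7)(2,5)(4,8)(6,3,9,X)$ & $(1,2,3,4)(5,6)(7,8,9)$\\
  & $r\geq3$ odd & & $b=(1,8)(3,5)(4,9)(7,2,6,X)$ & \\ \hline
5 & $[2,2,2,1,1]$ & $[4,2,1,1]$ & $a=(1,4)(2,3)(7,8)$ & $(1,2,3,4)(5,6)$\\
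  & & & $b=(2,4)(5,6)(7,8)$ & \\
\end{tabular}
\caption{Five factorizations. Here $X$ is a list of an even number of new points.}
\label{table}
\end{table}

\begin{proof}
The last column of Table~\ref{table} is checked by multiplying. In rows 2, 3 and 4, the type of $ab$ for arbitrary $X$ then follows from Lemma~\ref{lem:insertion}, with $i,j$ equal to $6,3$, to $7,6$, and to $9,7$, respectively.

Assume that $p=1$, or that $s$ is not an involution with at most one fixed point. We must show that $y\in C^2$. Since $s$ is odd, it has a cycle of even length besides the two joined cycles. If one such cycle has length at least $4$, select row 2 or row 3, according as $p=1$ or $p=2$. Otherwise all such cycles have length $2$. Select row 1 if $p=1$. If $p=2$, then by our assumption $s$ has a cycle of odd length at least $3$ or has two fixed points; select row 4 or row 5 accordingly.

In each case there is a union $\Delta$ of cycles of $s$, including the two joined ones, on which $s$ and $y$ have the two types listed in the selected row. After renaming the points, that row expresses $y|_\Delta$ as a product of two permutations of $\Delta$ having the type of $s|_\Delta$. Outside $\Delta$ the permutations $y$ and $s$ agree, and their common restriction is even because $y$ and $y|_\Delta$ are even. By Lemma~\ref{lem:even}, this restriction is a product of two permutations of its own type. Combining the two factorizations gives $y\in C^2$.
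\end{proof}

\subsection{Counting transpositions}\label{sub:count}

\begin{proof}[\bf Proof of Theorem~\ref{thm:odd}]
Suppose that $(S,T)$ is a tiling with $1\in T$ and that $S$ contains no transposition. As $S$ is nonempty, $n\geq2$. For each transposition $\tau=(i,j)$, let $y_\tau$ be the unique element of $T$ such that $\tau\in Sy_\tau$. Then $y_\tau=s\tau$ for some $s\in S$. We have $y_\tau\neq1$ because $\tau\notin S$, so $y_\tau\notin S^2$ by Lemma~\ref{lem:tiling}. By Lemmas~\ref{lem:general} and~\ref{lem:short}, $s$ is an involution with at most one fixed point, and $\tau$ joins two of its $2$-cycles, say $(i,i')$ and $(j,j')$.

Let $k$ be the number of $2$-cycles of $s$. Then $k$ is odd and $n\in\{2k,2k+1\}$, so the number $\binom n2=k(2k\pm1)$ of transpositions is odd.

On the other hand, $y=y_\tau$ has the cycle $(i,i',j,j')$, so conjugation by $y$ interchanges the two distinct transpositions $\tau=(i,j)$ and $\tau'=(i',j')$. Conjugation by $y$ also preserves $Sy$, because $S$ is normal. Hence $\tau'\in Sy$, that is, $y_{\tau'}=y$. It follows that
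\[
\tau\longmapsto\tau^{y_\tau}
\]
is an involution without fixed points on the set of all transpositions. So their number is even, a contradiction.
\end{proof}

This also completes the proof of Theorem~\ref{thm:symmetric}.

\section{Concluding remarks}\label{sec:remarks}

Let $C$ be the class of fixed-point-free involutions in $S_{2k}$, with $k$ odd. By \cite[Proposition~5.1]{SXZ}, no odd permutation $g\notin C$ satisfies $Cg\subseteq C^2$, so the packing condition cannot give a contradiction from the way a single such element is covered. The count in Subsection~\ref{sub:count} avoids this obstacle by considering all transpositions at once.

Our argument says nothing new about the class of transpositions itself. There $y_\tau=1$ for every $\tau$, and Lemma~\ref{lem:tiling} gives no information. The problem of Rothaus and Thompson therefore remains open.

\end{document}
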